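# Gromov–Uhlenbeck compactness with reducibles, and the sharp energy quantum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lipyanskiy proved a compactness theorem for instantons matched along a line to holomorphic curves in the smooth moduli space of flat connections on the nontrivial SO(3)-bundle over a surface. We extend it to bundles of every rank $n\ge2$ and degree $d$, allowing reducible connections. This includes the singular SU(2) character variety. The energy lost at a point is an integer multiple of $4\pi^2\gcd(n,d)/n$, and this constant is attained. Solutions need only have finite energy and match almost everywhere. The main tool is an isoperimetric inequality that is uniform near reducible connections.

## 1. Introduction

### 1.1 Previous results

Lipyanskiy [L] introduced matched pairs for the nontrivial SO(3)-bundle and a product metric. He proved a small-energy estimate, regularity of $W^{1,p}$ solutions for $p>2$, removal of singularities, and compactness. In his theorem each singular point absorbs at least some unspecified small amount of energy.

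The strongest version known to me is due to Daemi, Fukaya and Lipyanskiy [DFL1, Theorems 1–4]. It underlies their proof of the Atiyah–Floer conjecture for admissible bundles [DFL2] and the recent work of Wuebben [Wu], where the total loss in a global problem is controlled by index–energy formulas. All these results use the nontrivial SO(3)-bundle, which has no reducible flat connections.

Wehrheim [W2] and Mrowka–Wehrheim [MW] allow trivial bundles in a different problem. Their boundary values lie in a smooth Lagrangian submanifold of the space of connections, and there is no holomorphic curve.

### 1.2 Setting

Let $\Sigma$ be a closed connected Riemann surface of positive genus, with a conformal metric. Let $E\to\Sigma$ be a Hermitian bundle of rank $n\ge2$ and degree $d$. Fix a constant-curvature connection on $\det E$.

Let $\mathcal A$ be the space of smooth unitary connections inducing it, and $\mathcal G$ the connected group of unitary automorphisms of determinant one. We use the same conventions for the pullback of $E$ to $V\times\Sigma$. The letter $F$ denotes trace-free curvature, *flat* means $F=0$, and $|\xi|^2=\operatorname{tr}\xi^*\xi$. Put
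$$\operatorname{dist}(\alpha,\alpha')=\inf_{g\in\mathcal G}\|\alpha-g^*\alpha'\|_{L^2(\Sigma)},\qquad \hbar=\frac{4\pi^2\gcd(n,d)}{n}.$$
By the Narasimhan–Seshadri theorem [NS], the space $M$ of flat connections modulo $\mathcal G$ is the projective variety of polystable bundles with the given determinant.

Let $D$ be the open unit disc, with coordinate $z=s+it$. Put $D^\pm=D\cap\{\pm s>0\}$ and $I=D\cap\{s=0\}$. Write a connection on $V\times\Sigma$ as $\alpha+\phi\,ds+\psi\,dt$, and set
$$X_s=\partial_s\alpha-d_\alpha\phi,\qquad X_t=\partial_t\alpha-d_\alpha\psi.$$

We recall the energy density of a holomorphic map $u:V\to M$, with $V$ connected. The ranks and multiplicities in the decomposition $\bigoplus E_j^{\oplus m_j}$ into distinct stable bundles divide $M$ into finitely many constructible strata. The direct sum maps between moduli spaces are finite morphisms. Hence, off a closed discrete set $Z\subset V$, the map $u$ lies in one stratum, and the $E_j$ are locally given by holomorphic maps $v_j$ to moduli spaces of stable bundles.

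Set $e=\sum m_j|\partial_sv_j|^2$, using the $L^2$ Kähler metrics. Lifting the $v_j$ to families of connections and taking the direct sum gives, near each point of $V\setminus Z$, a smooth *local lift* $(\alpha,\phi,\psi)$ with
$$F_\alpha=0,\qquad [\alpha]=u,\qquad X_t=*X_s,\qquad \|X_s\|_{L^2(\Sigma)}^2=e. \tag{1}$$

Fix **any** smooth Riemannian metric $\gamma$ on $\overline{D^+}\times\Sigma$, with the product orientation.

**Definition.** Let $u:D^-\to M$ be holomorphic, and let $A=\alpha+\phi\,ds+\psi\,dt$ be a smooth anti-self-dual (ASD) connection on the open manifold $D^+\times\Sigma$. On $D^+$ define $e$ by
$$e\,ds\wedge dt=\int_\Sigma\tfrac12|F_A|^2\,d\mathrm{vol}_\gamma=\int_\Sigma\tfrac12\operatorname{tr}(F_A\wedge F_A).$$
Write $\mathcal E(V)=\int_Ve$. Let $w=u$ on $D^-$ and $w=[\alpha]$ on $D^+$. We call $(u,A)$ a *matched pair* if $\mathcal E(D)<\infty$ and
$$\lim_{s\downarrow0}\operatorname{dist}\big(w(s,t),w(-s,t)\big)=0\quad\text{for almost every }t. \tag{2}$$

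For $(n,d)=(2,1)$ and the product metric, this includes the pairs of [L].

### 1.3 Results

Let $Q_r(z)$ be the closed axis-parallel square with centre $z$ and side $2r$. A *half-neighbourhood* of a point of $I$ is a compact, smoothly bounded disc that is a neighbourhood of the point in $D^+\cup I$.

**Theorem A (estimate and regularity).** There are $q>1$ and $p>2$, depending only on $\Sigma,E,\gamma$, with the following properties.

1. For every $E_0<\hbar$ there is $C$ such that, for every matched pair and every $Q_{2r}(z)\subset D$ with $\mathcal E(Q_{2r}(z))\le E_0$,
$$\Big(r^{-2}\int_{Q_r(z)}e^q\Big)^{1/q}\le Cr^{-2}\,\mathcal E(Q_{2r}(z)).$$
2. For every matched pair, $w$ extends to a locally Hölder map on $D$. Each point of $I$ has a half-neighbourhood $W$ over which $A$ is gauge equivalent to a connection in $W^{1,p}(W\times\Sigma)$. The slice of this connection over every $z\in W\cap I$ represents $u(z)$.

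**Theorem B (compactness and quantization).** Let $(u_\nu,A_\nu)$ be matched pairs with bounded energy. After passing to a subsequence, there are a matched pair $(u,A)$ and finite sets $S\subset D^-\cup I$ and $T\subset D^+\times\Sigma$ such that:

1. $u_\nu\to u$ locally uniformly on $(D^-\cup I)\setminus S$.
2. Modulo gauge, $A_\nu\to A$ in $C^\infty_{\rm loc}$ on $(D^+\times\Sigma)\setminus T$. Each point of $I\setminus S$ has a half-neighbourhood $W$ on which, modulo gauge, $A_\nu\to A$ weakly in $W^{1,p}(W\times\Sigma)$.
3. There are positive integers $m_z$ and $k_{z,x}$ such that, as measures on $D$,
$$e_\nu\,ds\,dt\ \rightharpoonup\ e\,ds\,dt+\hbar\sum_{z\in S}m_z\delta_z+4\pi^2\sum_{(z,x)\in T}k_{z,x}\delta_z.$$

**Theorem C (product metrics).** In Theorem B, suppose $\gamma$ is the product metric, and let $z_0\in I\setminus S$.

1. For large $\nu$, the slices of $A_\nu$ over a fixed half-neighbourhood of $z_0$ are semistable. The maps $u_\nu$ and $u$ extend holomorphically to a fixed disc about $z_0$, and the extensions converge uniformly.
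2. If $u(z_0)$ is irreducible, then near $z_0$, in suitable gauges, $A_\nu$ and $A$ are smooth up to the boundary and $A_\nu\to A$ in $C^\infty$.

**Theorem D (sharpness).** Take the product metric.

1. For every $(n,d)$, some sequence of matched pairs of energy at most $\hbar$ loses exactly $\hbar$ at $0\in I$. In particular, Theorem A(1) fails for $E_0=\hbar$.
2. For the trivial SU(2)-bundle, there are matched pairs of arbitrarily small energy with $e\notin L^2$ and $F_A\notin L^4$ near $0$.

When $\gcd(n,d)=1$, every flat connection is irreducible, so Theorems B and C give smooth convergence off the singular set. For $(n,d)=(2,1)$ this is the compactness theorem of [L], now with an exact loss formula and the optimal constant $2\pi^2$.

Theorem A(1) also raises the threshold in the pointwise estimate [L, Theorem 1] to any $E_0<2\pi^2$. Indeed, by Hölder's inequality, the energy falls below Lipyanskiy's threshold after shrinking the disc by a fixed factor. Theorem D(2) shows that pointwise estimates and boundary smoothness can fail at reducibles.

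The results are local near the matching line. They do not classify the bubbles or address Fredholm theory at reducibles.

**Sources of the method.** Isoperimetric inequalities for the Chern–Simons functional are used in [W2, MW, L]; see [Z] for finite-dimensional group actions. The approach of [MW] joins nearby points of a gauge orbit by a short path, and uniformity near reducibles is left open there. We bound the action of a connecting path instead of its length. The passage from an isoperimetric inequality to higher integrability is modelled on the theory of minimal discs in metric spaces [LW].

## 2. Standard tools

Constants $C$ may depend on $\Sigma,E,\gamma$, and on $E_0$ when it occurs.

**(T1) Weak compactness** ([U]; [W1, Theorem A]). Let $p>2$. On a compact four-manifold with boundary, a sequence of $W^{1,p}$ connections with $L^p$-bounded curvature has a subsequence converging weakly in $W^{1,p}$ after $W^{2,p}$ gauge transformations.

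**(T2) Interior compactness** ([DK, §4.4]). A bounded-energy sequence of ASD connections on $D^+\times\Sigma$ has a subsequence converging in $C^\infty_{\rm loc}$, modulo gauge, off a finite set. The limit extends smoothly over this set. The energy measures converge to that of the limit plus atoms at these points, with masses in $4\pi^2\mathbb Z_{>0}$.

We apply these results to the associated PU($n$)-bundle. The limiting bundle in (T2) is isomorphic to the original one, because $D^+\times\Sigma$ retracts onto a slice. The obstruction to lifting a gauge transformation to one of determinant one lies in the finite group $H^1(\Sigma;\mathbb Z/n)$. We remove it by passing to a subsequence and composing with a fixed automorphism.

If a sequence converges in two gauges, the transition maps are locally bounded in $W^{2,p}$. The two limits are therefore gauge equivalent.

**(T3) Interior estimate.** If the disc $B_\rho(z)\subset D^+$ has energy at most $E_0<4\pi^2$, then
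$$|F_A|^2(z,x)\le C\rho^{-4}\int_{B_\rho(z)\times B_\rho(x)}|F_A|^2.$$
This is the usual small-energy estimate. To see that it holds up to this threshold, suppose $\rho^2|F_A|$ were not uniformly bounded over $B_{\rho/2}(z)$. Rescaling would produce a nonflat instanton on $\mathbb R^4$ of energy less than $4\pi^2$, which is impossible. Given that bound, the Bochner formula and the mean value inequality give the estimate. In particular, integrating in $x$ for the second inequality,
$$\sup_\Sigma|F_A|(z,\cdot)\le C\rho^{-2},\qquad e(z)\le C\rho^{-2}\mathcal E(B_\rho(z)). \tag{3}$$

**(T4) Gehring's lemma** ([Gi, Chapter V]). Let $0\le f\in L^2(Q_0)$. Suppose $(\operatorname{avg}_Qf^2)^{1/2}\le K\operatorname{avg}_{3Q}f$ for all squares with $3Q\subset Q_0$. Then there are $q>1$ and $C$, depending only on $K$, such that
$$(\operatorname{avg}_{\frac12Q_0}f^{2q})^{1/q}\le C\operatorname{avg}_{Q_0}f^2.$$

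**(T5) Gauge orbits are closed.** Suppose $\alpha$ is smooth, $\beta\in L^p$, and $g_j^*\alpha\to\beta$ in $L^2(\Sigma)$. A weak $W^{1,2}$ limit $g$ of the $g_j$ solves $d_\alpha g=g(\beta-\alpha)$. Thus $g\in W^{1,p}$ and $g^*\alpha=\beta$, and $g$ is smooth if $\beta$ is. It follows that $\operatorname{dist}$ is a metric on $M$. It induces the usual topology because $M$ is compact.

## 3. A uniform isoperimetric inequality

Write $|x|_\hbar$ for the distance from $x\in\mathbb R$ to $\hbar\mathbb Z$, and $\equiv$ for congruence modulo $\hbar$.

A *path* $b$ is a piecewise smooth connection $\alpha(\tau)+\phi(\tau)d\tau$ on an interval times $\Sigma$, with $\alpha$ continuous. Its endpoints are those of $\alpha$ in $\mathcal A$. Corners can be removed by reparametrizing. Let $\omega(a,a')=-\int_\Sigma\operatorname{tr}(a\wedge a')$ and fix $\alpha_*\in\mathcal A$. Define length and action by
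$$\ell(b)=\int\|\dot\alpha-d_\alpha\phi\|_{L^2}\,d\tau,\qquad
\mathfrak a(b)=\int\Big(\tfrac12\omega(\alpha-\alpha_*,\dot\alpha)+\int_\Sigma\operatorname{tr}(F_\alpha\phi)\Big)d\tau.$$
Action is additive under concatenation and changes sign under reversal. For closed paths it is independent of $\alpha_*$.

Length is gauge invariant. Passing to the gauge $\phi=0$ shows that it is at least the distance between the endpoints. The paths $(g_\tau^*\alpha,g_\tau^{-1}\dot g_\tau)$ have length zero. Since $\mathcal G$ is connected, gauge equivalent connections are joined by a path of length zero, and any two connections are joined by paths of length arbitrarily close to their distance.

For any smooth connection over $W\times\Sigma$, where $W$ is a compact planar domain with piecewise smooth boundary, Stokes' theorem gives
$$\tfrac12\int_{W\times\Sigma}\operatorname{tr}(F\wedge F)=\mathfrak a(\text{restriction to }\partial W). \tag{4}$$
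Both sides equal the integral over $W$ of
$$\omega(X_s,X_t)+\int_\Sigma\operatorname{tr}\big(F_\alpha(\partial_s\psi-\partial_t\phi+[\phi,\psi])\big).$$
This density is $e$ for an ASD connection, and also for a local lift (1).

**Lemma 1.** Let $b$ be a closed path parametrized by $[0,1]$. Let $g_\tau$ be a piecewise smooth path in $\mathcal G$ from $1$ to a scalar. Then $\mathfrak a(g^*b)\equiv\mathfrak a(b)$.

*Proof.* Write $g_1=e^{2\pi im/n}$. The loop $e^{-2\pi im\tau/n}g_\tau$ defines a U($n$)-bundle on $S^2\times\Sigma$ by clutching. Extensions of $b$ and $g^*b$ over the two hemispheres glue to a connection on the associated PU($n$)-bundle. By (4) and Chern–Weil theory, the difference of the actions is
$$\pm4\pi^2\Big(c_2-\frac{n-1}{2n}c_1^2\Big).$$
Since $c_1$ has degree $d$ on $\Sigma$, we have $c_1^2\in2d\mathbb Z$. So the difference lies in $4\pi^2(\mathbb Z+\frac dn\mathbb Z)=\hbar\mathbb Z$. ∎

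The next lemma is where uniformity near reducibles is obtained.

**Lemma 2.** There are $\epsilon_0,C>0$ with the following property. Let $\alpha$ be any flat connection, and let $g\in\mathcal G$ satisfy $\epsilon:=\|d_\alpha g\|_{L^2}\le\epsilon_0$. Then there is a piecewise smooth path $g_\tau$ in $\mathcal G$ from $g$ to a scalar such that
$$\int\!\!\int_\Sigma|\dot g_\tau|\,|d_\alpha g_\tau|^2\,d\tau\le C\epsilon^2. \tag{5}$$

*Proof. Step 1: mollify and project*, as in Schoen–Uhlenbeck [SU]. Fix $\rho_0$ smaller than half the injectivity radius of $\Sigma$. Over each ball of radius $2\rho_0$, the bundle $\operatorname{End}E$ has a parallel trivialization, unique up to constant unitary conjugation. For $0\le y\le\rho_0$, define in these trivializations
$$G(x,y)=\int_{T_x\Sigma}\chi(v)\,g(\exp_x(yv))\,dv.$$
Here $\chi\ge0$ is smooth, radial, supported in the unit ball, and of integral one. The section $G$ is globally defined and smooth, and $G(\cdot,0)=g$.

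Let $m(x,y)$ be the average of $|d_\alpha g|$ over $B_y(x)$, and let $m^*(x)=\sup_y m(x,y)$. Differentiation under the integral and Cauchy–Schwarz give
$$|\partial_yG|+|d_\alpha G|\le Cm,\qquad m\le\min(m^*,C\epsilon/y).$$
By the Poincaré inequality,
$$\operatorname{avg}_{B_y(x)}|g-G(x,y)|\le Cy\,m(x,y)\le C\epsilon.$$
So $G(x,y)$ lies within $C\epsilon$ of $\mathrm{SU}(E_x)$. For small $\epsilon_0$ we may apply the nearest-point projection, which commutes with conjugation. This gives a path $g_y\in\mathcal G$ with the same derivative bounds. By the Hardy–Littlewood maximal theorem, its contribution to (5) is at most
$$C\int_\Sigma\int_0^\infty\min(m^*,C\epsilon/y)^3\,dy\le C\epsilon\int_\Sigma(m^*)^2\le C\epsilon^3.$$

*Step 2: take a logarithm.* The endpoint $g'=g_{\rho_0}$ satisfies $|d_\alpha g'|\le C\epsilon$ pointwise. Fix $x_0\in\Sigma$. By parallel transport, every eigenvalue of every $g'(x)$ is within $C\epsilon$ of the spectrum of $g'(x_0)$.

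Some point of the unit circle has angular distance at least $\pi/n$ from that spectrum. For small $\epsilon_0$, it has angular distance at least $\pi/2n$ from the spectrum of every $g'(x)$. Cut the logarithm at this point. By the Cauchy integral formula, $\xi=\log g'$ is a smooth skew-Hermitian section with $|\xi|\le C$ and $|d_\alpha\xi|\le C\epsilon$.

The trace of $\xi$ lies in $2\pi i\mathbb Z$, so it is constant. Let $\xi_0$ be the trace-free part. Then $e^{\operatorname{tr}\xi/n}\exp((1-\tau)\xi_0)$ is a path in $\mathcal G$ from $g'$ to a scalar, and it contributes at most $C\epsilon^2$.

All estimates were made in parallel frames, so no constant depends on $\alpha$. ∎

**Proposition 3.** Every closed path $b$ passing through a flat connection satisfies
$$|\mathfrak a(b)|_\hbar\le C\ell(b)^2.$$

*Proof.* Since $|\cdot|_\hbar\le\hbar$, we may assume $\ell=\ell(b)\le\epsilon_0$. Start $b$ at the flat connection $\alpha$, and take $\alpha_*=\alpha$.

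Choose $k_\tau$ with $k_0=1$ such that $k^*b=(\beta(\tau),0)$. Then $\beta$ has $L^2$ length $\ell$ and runs from $\alpha$ to $g^*\alpha$, where $g=k_1$. Therefore
$$\|d_\alpha g\|_{L^2}\le\ell,\qquad |\mathfrak a(k^*b)|\le\ell^2/2.$$

Take $g_\tau$ from Lemma 2, and let $c=(g_\tau^*\alpha,\xi)$ with $\xi=g_\tau^{-1}\dot g_\tau$. Apply Lemma 1 to $b$ followed by the constant path, using the gauge path $k_\tau$ followed by $g_\tau$. This gives $\mathfrak a(b)\equiv\mathfrak a(k^*b)+\mathfrak a(c)$.

Put $a=g_\tau^{-1}d_\alpha g_\tau$. Then $\dot a=d_\alpha\xi+[a,\xi]$, and flatness gives $d_\alpha a=-a\wedge a$. Integration by parts yields
$$|\omega(a,\dot a)|\le C\int_\Sigma|a|^2|\xi|.$$
The curvature term in $\mathfrak a(c)$ vanishes, so (5) gives $|\mathfrak a(c)|\le C\ell^2$. ∎

**Corollary 4 (ladder inequality).** Let $b=b_1\cdots b_m$ be a path of flat connections, and let $b'=b_1'\cdots b_m'$ be any path. Let $c_0,\dots,c_m$ be paths, called rungs, from the successive division points of $b$ to those of $b'$. Then
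$$|\mathfrak a(c_0)+\mathfrak a(b')-\mathfrak a(c_m)-\mathfrak a(b)|_\hbar\le C\sum_{j=1}^m\big(\ell(b_j)^2+\ell(b_j')^2\big)+C\sum_{j=0}^m\ell(c_j)^2.$$

*Proof.* Apply Proposition 3 to each loop $c_{j-1}b_j'c_j^{-1}b_j^{-1}$ and add. ∎

## 4. Energy modulo $\hbar$

In this section and the next, we allow $u$ to be undefined at finitely many points of $D^-$, and add these punctures to $Z$. Then $Z$ is countable, and in $D^-$ it accumulates only at the punctures.

Call a height $t$ *good* if the horizontal line at that height misses $Z$, the function $e$ is integrable along it, and (2) holds there. Almost every height is good. Since $\|X_s\|+\|X_t\|\le C\sqrt e$ on both sides of $I$, at a good height we have
$$\operatorname{dist}(w(s,t),w(s',t))\le C\int_s^{s'}\sqrt{e(\sigma,t)}\,d\sigma \tag{6}$$
for all nonzero $s<s'$.

A closed axis-parallel rectangle $R\subset D$ is *admissible* if it meets $D^-$, its boundary misses $Z$, its horizontal sides have good heights, and neither vertical side lies in $I$.

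**Proposition 5.** Every admissible rectangle satisfies
$$|\mathcal E(R)|_\hbar\le C\Big(\int_{\partial R}\sqrt e\Big)^2.$$

*Proof. Step 1: $R\subset D^-$.* A *lift* of a polygonal path $\Gamma\subset D^-\setminus Z$ is obtained by restricting local lifts (1) to successive pieces of $\Gamma$, and joining them by paths of length zero. Its length is $\int_\Gamma\sqrt e$. Its endpoints can be prescribed arbitrarily in the appropriate gauge orbits.

Two lifts with the same endpoints have congruent actions. This follows from Corollary 4, using rungs of length zero and finer and finer subdivisions. Thus a closed $\Gamma$ has a well-defined action $\mathfrak a_u(\Gamma)\in\mathbb R/\hbar\mathbb Z$. This action is additive when a region is subdivided. We claim that
$$\mathcal E(R)\equiv\mathfrak a_u(\partial R). \tag{7}$$

Cauchy–Schwarz and Fubini show that
$$\Big(\int_{\partial Q_\lambda(z)}\sqrt e\Big)^2\le C\,\mathcal E\big(Q_{2r}(z)\setminus Q_r(z)\big) \tag{8}$$
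for a set of $\lambda\in(r,2r)$ of positive measure. Given $\eta>0$, surround the punctures in $R$ by small squares, and then do the same for the finitely many remaining points of $Z\cap R$. By (8), these squares $P_j$ can be chosen disjoint, inside $R$, with boundaries missing $Z$, and with
$$\sum_j\Big[\mathcal E(P_j)+\Big(\int_{\partial P_j}\sqrt e\Big)^2\Big]<\eta.$$
Subdivide the rest of $R$ into rectangles, each contained in the domain of a local lift. Formula (4) proves (7) for each of these. By Proposition 3, the $P_j$ contribute a total error of at most $C\eta$. This proves (7), and Proposition 3 then gives the required inequality.

*Step 2: $R$ crosses $I$.* Write $R=[s_0,s_1]\times[t_0,t_1]$ with $s_0<0<s_1$. For large $N$, set
$$\delta=(t_1-t_0)/N,\qquad \eta=\mathcal E(R\cap\{|s|<2\delta\}).$$
Then $\eta\to0$ as $N\to\infty$. Choose $\sigma\in(\delta,2\delta)$ such that the line $s=-\sigma$ misses $Z$ and
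$$\int_{t_0}^{t_1}\big(e(\sigma,t)+e(-\sigma,t)\big)\,dt\le\eta/\delta.$$
In each of the $N$ equal subintervals of $[t_0,t_1]$, choose a good height $\tau_j$, in such a way that
$$\sum_{j=1}^N\int_{-2\delta}^{2\delta}e(s,\tau_j)\,ds\le\eta/\delta.$$
Put $\tau_0=t_0$ and $\tau_{N+1}=t_1$.

Let $b^-$ be a lift of the upward segment $s=-\sigma$, and let $b^+$ be the restriction of $A$ to the upward segment $s=\sigma$. Divide both at the heights $\tau_j$. By Cauchy–Schwarz, the squared lengths of the pieces sum to at most $C\eta$.

By (6), there are rungs $c_j$ from $b^-$ to $b^+$ with
$$\ell(c_j)\le C\int_{-\sigma}^{\sigma}\sqrt{e(s,\tau_j)}\,ds+\delta.$$
Hence $\sum_{j=1}^N\ell(c_j)^2\le C(\eta+\delta)$. The lengths of the two end rungs tend to zero because $t_0$ and $t_1$ are good. Corollary 4 gives
$$|\mathfrak a(c_0)+\mathfrak a(b^+)-\mathfrak a(c_{N+1})-\mathfrak a(b^-)|_\hbar\to0. \tag{9}$$

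Let $R^\pm=R\cap\{\pm s\ge\sigma\}$. Let $f^\pm$ be the paths along the other three sides of $R^\pm$, oriented counterclockwise. Here $f^+$ is the restriction of $A$, and $f^-$ is a lift closing up $b^-$. By (4) and (7),
$$\mathcal E(R^+)=\mathfrak a(f^+)-\mathfrak a(b^+),\qquad \mathcal E(R^-)\equiv\mathfrak a(f^-)+\mathfrak a(b^-).$$
By (9), the action of the closed path $c_0f^+c_{N+1}^{-1}f^-$ therefore tends to $\mathcal E(R)$ modulo $\hbar$. This path passes through a flat connection and has length at most $C\int_{\partial R}\sqrt e+o(1)$. Proposition 3 finishes the proof. ∎

## 5. Proof of Theorem A

**The estimate.** Let $Q_0=Q_{2r}(z)$ have energy at most $E_0<\hbar$. We claim that
$$(\operatorname{avg}_Qe)^{1/2}\le C\operatorname{avg}_{3Q}\sqrt e\qquad\text{whenever }3Q\subset Q_0. \tag{10}$$

Suppose first that $2Q\not\subset D^+$. Then $\lambda Q$ is admissible for almost every $\lambda\in(2,3)$. For $0\le x\le E_0$ we have $x\le\frac{\hbar}{\hbar-E_0}|x|_\hbar$. So Proposition 5 gives
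$$\mathcal E(Q)^{1/2}\le\mathcal E(\lambda Q)^{1/2}\le C\int_{\partial(\lambda Q)}\sqrt e.$$
Integrating in $\lambda$ gives (10).

Now suppose $2Q\subset D^+$. Let $\rho(y)$ be the Euclidean distance from $y$ to $\partial(2Q)$, and let $m=\max_{2Q}\rho^2\sqrt e$. On $B_{\rho(y)/2}(y)$ we have $\sqrt e\le4m/\rho(y)^2$. Applying (3) on this disc at a maximum point gives $m^2\le Cm\int_{2Q}\sqrt e$. Hence $\sup_Q\sqrt e\le C\operatorname{avg}_{2Q}\sqrt e$, which implies (10).

Gehring's lemma now proves part 1 with an exponent $q(E_0)>1$. To remove the dependence on $E_0$, set $q=q(\hbar/2)$. The estimate just proved and Hölder's inequality give $\theta=\theta(E_0)>0$ such that $\mathcal E(Q_{2\theta r}(y))\le\hbar/2$ for all $y\in Q_r(z)$. Cover $Q_r(z)$ by a bounded number of squares $Q_{\theta r}(y)$, and use the exponent $q$ on each.

**Continuity.** For fixed $\beta\in\mathcal A$, the function $\operatorname{dist}(w(\cdot),\beta)$ is absolutely continuous on almost every horizontal and vertical line. For horizontal lines this is (6). Its gradient is bounded by $C\sqrt e$. Apply Morrey's inequality, and choose $\beta$ to represent $w(y')$. Under the hypotheses of part 1 we obtain
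$$\operatorname{dist}(w(y),w(y'))\le C\big(|y-y'|/r\big)^{1-1/q} \tag{11}$$
for all $y,y'\in Q_r(z)$ at which $w$ is defined.

Every point of $D$ is the centre of a square of energy at most $\hbar/2$. Since $M$ is compact, $u$ extends continuously to $I$ and to the punctures, and $w$ is locally Hölder on $D$. By Riemann's removable singularity theorem, $u$ is holomorphic at the punctures.

**Curvature.** Let $z\in I$ and $\mathcal E(Q_{2r}(z))\le\hbar/2$. Put $Q^+=Q_r(z)\cap D^+$. By (3), $|F_A|\le Cs^{-2}$ over $Q^+$. Choose $p>2$ with $2(p-2)<1-1/q$. Hölder's inequality and part 1 give
$$\int_{Q^+\times\Sigma}|F_A|^p\le C\int_{Q^+}e\,s^{-2(p-2)}\le C(r). \tag{12}$$

Let $W$ be a half-neighbourhood of $z$ inside the interior of $Q_r(z)$. The translates $A(s+\delta,t)$ are smooth on $W\times\Sigma$ and have $L^p$-bounded curvature as $\delta\downarrow0$. By (T1), a subsequence converges weakly in $W^{1,p}$ modulo gauge. The translates also converge to $A$ in the interior, so the limit is gauge equivalent to $A$.

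Morrey's inequality in the variable $z$, integrated over $\Sigma$, gives
$$W^{1,p}(W\times\Sigma)\subset C^{0,1-2/p}(W;L^p(\Sigma)). \tag{13}$$
By (11) and (13), the slice over $y\in W\cap I$ is an $L^2$ limit of connections representing $u(y)$. By (T5), it represents $u(y)$. ∎

## 6. Proof of Theorem B

Pass to a subsequence for which $e_\nu\,ds\,dt$ converges weakly to a finite measure $\mu$ on $D$, and for which (T2) holds. This defines $A$ and $T$, and proves all assertions over $D^+$.

**Step 1: the atoms are quantized.** Fix $z\in D^-\cup I$ and a small $r>0$. Let $N_r$ be the closure of $Q_{2r}(z)\setminus Q_r(z)$. For each $\nu$, choose an admissible $Q_\lambda(z)$ satisfying (8). Proposition 5 gives
$$|\mathcal E_\nu(Q_r(z))|_\hbar\le|\mathcal E_\nu(Q_\lambda(z))|_\hbar+\mathcal E_\nu(N_r)\le C\mathcal E_\nu(N_r).$$
Take $r$ with $\mu(\partial Q_r(z))=0$ and let $\nu\to\infty$. We get $|\mu(Q_r(z))|_\hbar\le C\mu(N_r)$. As $r\to0$, the right side tends to zero. Hence $\mu(\{z\})\in\hbar\mathbb Z$.

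Let $S$ be the set of atoms of $\mu$ in $D^-\cup I$. Each has mass at least $\hbar$, so $S$ is finite.

**Step 2: convergence off $S$.** Each point of $(D^-\cup I)\setminus S$ is the centre of a square on which $\mathcal E_\nu\le\hbar/2$ for all large $\nu$. Near that point, Theorem A(1), (11) and (12) hold uniformly in $\nu$. In particular, $\mu$ is absolutely continuous there, so $\mu(I\setminus S)=0$.

By Arzelà–Ascoli, a subsequence of $u_\nu$ converges locally uniformly on $(D^-\cup I)\setminus S$. The limit $u$ is holomorphic on $D^-\setminus S$. The boundary convergence of $A_\nu$ follows from (12), (T1) and a diagonal argument. Inequality (11) passes to the limit, so $(u,A)$ satisfies (2).

**Step 3: no energy is lost on $D^-\setminus S$.** This needs proof because $u$ may lie entirely in the singular locus of $M$.

Let $Z$ and $Z_\nu$ be the exceptional sets of $u$ and $u_\nu$. Fix a point of $D^-\setminus(S\cup Z)$. By Fubini and Fatou, almost every sufficiently small square $R$ centred there has the following properties:

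- $R\subset D^-\setminus(S\cup Z)$, and $\partial R$ misses every $Z_\nu$;
- $\mu(R)<\hbar$ and $\mathcal E(R)<\hbar$;
- along a subsequence, $\int_{\partial R}(\sqrt{e_\nu}+\sqrt e)\le L$ for some finite $L$.

Given $m$, divide $\partial R$ into $m$ arcs on each of which this integral is at most $L/m$. Apply Corollary 4 to closed lifts of $u_\nu|_{\partial R}$ and $u|_{\partial R}$, with $c_m=c_0$. By (7),
$$|\mathcal E_\nu(R)-\mathcal E(R)|_\hbar\le CL^2/m+Cm\sup_{\partial R}\operatorname{dist}(u_\nu,u)^2.$$
Let $\nu\to\infty$ and then $m\to\infty$. We obtain $\mu(R)\equiv\mathcal E(R)$. Both numbers lie in $[0,\hbar)$, so they are equal. Since $\mu$ is absolutely continuous on $D^-\setminus S$, Lebesgue differentiation gives $\mu=e\,ds\,dt$ there. This proves part 3.

Finally, $(u,A)$ has finite energy and satisfies (2). Section 5 allowed punctures, so it shows that $u$ extends holomorphically over $S\cap D^-$. Thus $(u,A)$ is a matched pair. ∎

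## 7. Proof of Theorem C

**Part 1.** Use the boundary gauges of Theorem B. By (13) and Rellich's theorem, the slices $\alpha_\nu(z)$ converge to $\alpha(z)$ in $L^p(\Sigma)$, uniformly for $z$ near $z_0$.

Let $\alpha_0$ be a smooth flat representative of $u(z_0)$. Let $N$ be a small ball in the space of $\alpha_0$-harmonic $(0,1)$-forms with values in $\operatorname{End}_0E$. The bundles $E_x=(E,\bar\partial_{\alpha_0}+x)$, for $x\in N$, are semistable by openness of semistability. They have a holomorphic classifying map $\pi:N\to M$.

The harmonic forms complement the image of $\bar\partial_{\alpha_0}:W^{1,p}\to L^p$. So the implicit function theorem assigns to each connection $\beta$ that is $L^p$-close to $\alpha_0$ a point $x(\beta)\in N$ and a determinant-one isomorphism
$$k(\beta):E_{x(\beta)}\to(E,\bar\partial_\beta).$$
Both depend continuously on $\beta$, with $k(\beta)\in W^{1,p}(\Sigma)\subset C^0$. Composing with a fixed gauge transformation gives the same statement near $\alpha(z_0)$. Write $x(z)=x(\alpha(z))$ and $k(z)=k(\alpha(z))$.

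For the product metric, $A$ defines a holomorphic bundle on $D^+\times\Sigma$. Its slices near $z_0$ are semistable, and its classifying map is $\pi(x(z))$. This map is therefore holomorphic for $s>0$. It is continuous up to $I$, where it equals $u$. By Morera's theorem, it extends $u$ holomorphically to a disc $B$ about $z_0$.

The same construction applies on the same disc for all large $\nu$, and the extensions converge uniformly.

**Part 2.** We reduce to a Dirichlet problem of the kind studied by Donaldson [Do].

If $u(z_0)$ is stable and $N$ is small, then $\pi$ is a coordinate chart. After shrinking $B$, the map $x(z)$ therefore extends holomorphically to $B$. Let $\mathcal V\to B\times\Sigma$ be the holomorphic bundle with slices $E_{x(z)}$.

Over $s>0$, the map $k$ is a holomorphic isomorphism from $\mathcal V$ to the bundle defined by $A$. Indeed, Grauert's theorem gives such isomorphisms locally in $z$, and they can be normalized to have determinant one. Stable bundles are simple, so these differ from $k$ by a continuous, hence locally constant, $n$-th root of unity.

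The metric $H=k^*k$ on $\mathcal V$ is thus smooth for $s>0$ and continuous up to $I$. Its trace-free curvature satisfies $\Lambda F_H=0$.

Let $K$ be the unique metric on $\mathcal V$ with the same determinant that is flat on every slice. It is smooth on $B\times\Sigma$, by stability and the implicit function theorem. Uniqueness and Theorem A(2) give $H=K$ over $I$. Write $h=K^{-1}H=e^\xi$. Then
$$i\Lambda\bar\partial(h^{-1}\partial_Kh)=-i\Lambda F_K,\qquad h|_{s=0}=1. \tag{14}$$

Pair (14) with $\xi$. In an eigenframe of $\xi$ at a point, with $\Delta=\operatorname{div}\nabla$, this gives
$$\tfrac14\Delta|\xi|^2-\sum_{j,l}c_{jl}|(\partial_K\xi)_{jl}|^2\ge-C|\xi|.$$
The coefficients $c_{jl}$ are the values of $(e^y-1)/y$ at differences of eigenvalues. They are positive, and $c_{jj}=1$. The sum is therefore at least $\frac12|\nabla|\xi||^2$, so $\Delta|\xi|\ge-C$ wherever $\xi\ne0$. Compare $|\xi|$ with a large multiple of $s-s^2+\frac12(t-t_1)^2$ on a small half-disc about $(0,t_1)$. The maximum principle gives $|h-1|\le Cs$ near $z_0$.

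We next bound the gradient by a standard argument of Heinz type. In local frames, (14) implies $|\Delta h|\le C(1+|\nabla h|^2)$. Rescale the ball of radius $\rho=s/2$ about an interior point to unit size. There $v=h-1$ satisfies
$$|v|\le C\rho,\qquad |\Delta v|\le C(\rho^2+|\nabla v|^2).$$
Let $m=\max(1-|y|)|\nabla v(y)|$. Apply the gradient estimate for Poisson's equation on the ball of radius $\theta(1-|y|)$ about a maximum point. It gives
$$m\le C_1(\rho/\theta+\theta m^2)\qquad(0<\theta\le\tfrac12).$$
If $m\ge1/C_1$, the choice $\theta=1/(2C_1m)$ gives $1\le4C_1^2\rho$, which is false for small $\rho$. So $m<1/C_1$, and $\theta=\frac12$ gives $m\le4C_1\rho$.

Thus $\nabla h$ and $\Delta h$ are bounded up to $I$. The boundary $W^{2,r}$ and Schauder estimates for (14) now bound all derivatives of $h$ on a smaller half-disc.

These bounds are uniform in $\nu$, because $x_\nu\to x$ smoothly and $H_\nu\to H$ uniformly. Hence $H_\nu\to H$ smoothly up to the boundary. Conjugating the Chern connections by $H_\nu^{1/2}$ gives smoothly convergent unitary connections. They are gauge equivalent to the $A_\nu$ through $k_\nu H_\nu^{-1/2}$. ∎

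## 8. Proof of Theorem D

**Part 1.** Write $d/n=d'/n'$ in lowest terms, so that $\hbar=4\pi^2/n'$. We first find a polystable bundle $V\in M$ with a subbundle $V_1$, of rank $n_1$ and degree $d_1$, such that
$$n_1d/n-d_1=1/n'. \tag{15}$$

If $n'=1$, choose distinct points $x,y\in\Sigma$ and a line bundle $V_1$ of degree $d'-1$. Embed $V_1$ diagonally in $V_1(x)\oplus V_1(y)$.

If $n'>1$, choose $0<n_1<n'$ and $d_1$ with $n_1d'-n'd_1=1$. Take stable bundles $V_1$ and $V_2$ with ranks and degrees $(n_1,d_1)$ and $(n'-n_1,d'-d_1)$. By Riemann–Roch there is a nonsplit extension of $V_2$ by $V_1$. It is stable, as in Ramanan [R]. To see this, note that the integer $n'\deg-d'\operatorname{rk}$ is at most $-1$ on nonzero subsheaves of $V_1$, at most $0$ on proper subsheaves of $V_2$, and equal to $1$ on $V_2$. A destabilizing subsheaf would therefore split the extension.

In both cases, add stable summands of slope $d/n$ to reach rank $n$. Then twist by a line bundle of degree zero to obtain the prescribed determinant. This gives $V$.

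Use the flat metric on $V$ to split $E=V_1\oplus V_1^\perp$. For $\zeta\in\mathbb C$, let $a_\zeta\in\mathcal A$ have $\bar\partial$-operator
$$\begin{pmatrix}\bar\partial_1&\zeta\beta\\0&\bar\partial_2\end{pmatrix},$$
where $\zeta=1$ gives $V$. For $|\zeta|=1$, the connection $a_\zeta$ is flat and represents $V$. The bundle defined by $a_0$ is unstable. The Chern–Weil formula for $V_1$ gives
$$\|\beta-\beta^*\|_{L^2}^2=4\pi(n_1d/n-d_1).$$
By (15), the disc $\{a_\zeta:|\zeta|\le1\}$ has $\omega$-area $\pi\|\beta-\beta^*\|^2=\hbar$.

Choose a smoothly bounded closed disc $W$ with $D^+\subset W\subset\{s\ge0\}$. Let $\zeta_\nu$ be a Riemann map from $W$ to the closed unit disc with $\zeta_\nu(1/\nu)=0$. The family $a_{\zeta_\nu(z)}$ defines a holomorphic bundle on $W\times\Sigma$.

Donaldson [Do, Theorem 1] proved that a holomorphic bundle over a compact Kähler manifold with nonempty boundary has a Hermitian Yang–Mills metric with any prescribed smooth boundary values. Apply this with the given metric on the boundary, and rescale conformally to fix the determinant. We obtain an ASD connection $A_\nu$ whose slices over $\partial W$ are $a_{\zeta_\nu(z)}$. These slices are flat, so (4) shows that its energy over $W$ is exactly $\hbar$.

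Together with the constant map $u_\nu=V$, it gives a matched pair on $D$ of energy at most $\hbar$. Its slice at $1/\nu$ is unstable. By Theorem C(1), the point $0$ belongs to $S$. By Theorem B(3), the loss there is exactly $\hbar$. A uniform $L^q$ bound on $e_\nu$ would exclude this atom, so Theorem A(1) fails for $E_0=\hbar$.

**Part 2.** Let $\vartheta$ be a nonzero antiholomorphic one-form. Let $a_\zeta$ now be the flat connection with $(0,1)$-part $\operatorname{diag}(\zeta\vartheta,-\zeta\vartheta)$. Since $[a_\zeta]=[a_{-\zeta}]$, the map $u(z)=[a_{\epsilon\sqrt z}]$ is well defined and holomorphic.

On $D^+$, take $\alpha=a_{\epsilon\sqrt z}$ with the principal branch, and $\phi=\psi=0$. This connection is ASD and matches $u$. On both sides, $e=c\epsilon^2/|z|$ for a constant $c>0$. The energy is $O(\epsilon^2)$, but $e\notin L^2$ near $0$. By Cauchy–Schwarz on $\Sigma$, it follows that $F_A\notin L^4$ there. ∎
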